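\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The trichotomy for frieze varieties]{Frieze varieties: a short proof of the finite--tame--wild trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G60; Secondary 13F60, 16G20}

\begin{abstract}
Lee, Li, Mills, Schiffler and Seceleanu proved that the frieze variety of a connected acyclic quiver has dimension $0$, $1$, or at least $2$, according to whether the quiver is representation finite, tame, or wild. We give a short elementary proof, in which one argument covers all affine diagrams. The only input from the theory of quivers is the description of the three types by the Tits form.
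\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The frieze variety of a quiver is the Zariski closure of a recursively defined sequence of points. It was introduced in \cite{LLMSS} as follows. Let $Q$ be a finite connected acyclic quiver. Number its vertices $1,\dots,n$ so that every arrow goes from a larger number to a smaller one, and let $a_{ij}=a_{ji}$ count the arrows between $i$ and $j$. The \emph{frieze} of $Q$ is given by $f_i(0)=1$ and
\begin{equation}\label{eq frieze}
f_i(t)\,f_i(t+1)=1+\prod_{j>i}f_j(t)^{a_{ij}}\prod_{j<i}f_j(t+1)^{a_{ij}}\qquad(t\ge0).
\end{equation}
Put $P_t=(f_1(t),\dots,f_n(t))$. The \emph{frieze variety} $X(Q)$ is the Zariski closure of $\{P_t: t\ge0\}$ in $\CC^n$.

The quiver $Q$ is representation finite when its graph is a Dynkin diagram, tame when its graph is an affine Dynkin diagram, and wild in all other cases \cite{G,DF,N}. Our purpose is to give a simpler proof of the main theorem of \cite{LLMSS}.

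\begin{theorem}[Lee--Li--Mills--Schiffler--Seceleanu]\label{thm main}
For a connected acyclic quiver $Q$, we have
\begin{itemize}
\item[{\rm (a)}] $\dim X(Q)=0$ if $Q$ is representation finite;
\item[{\rm (b)}] $\dim X(Q)=1$ if $Q$ is tame;
\item[{\rm (c)}] $\dim X(Q)\ge2$ if $Q$ is wild.
\end{itemize}
\end{theorem}

Connectedness is implicit in \cite{LLMSS} and is spelled out in \cite{IS}. Section~\ref{sect disconnected} shows that it cannot be dropped.

All three parts will follow from two observations. The $f_i(t)$ are positive integers, and their logarithms evolve by the Coxeter matrix up to a bounded error. Part (a) is then a matter of averaging over one period of that matrix.

For part (b), we grade the rational functions by the null root. Along the frieze, a polynomial in the cluster variables of negative degree takes integer values that tend to zero, so it eventually vanishes. Every sufficiently large determinant of shifted functions has negative degree. This gives more linear relations among monomials than a surface can have.

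For part (c), we note that an unbounded frieze on a curve can escape to infinity in only finitely many logarithmic directions, all of them rational. The Coxeter matrix permutes their primitive vectors. The sum of these is a nonnegative vector in the radical of the Tits form, and a wild quiver has no such vector.

The original proof \cite{LLMSS} derives (a) from the classification of cluster algebras of finite type. It proves (b) through linear recurrences, which come from skein relations in types $\widetilde{\mathbb A}$ and $\widetilde{\mathbb D}$, and from the work of Keller and Scherotzke \cite{KS} together with a computer check in type $\widetilde{\mathbb E}$. For (c) it uses the positivity theorem, the denominator theorem, and the spectral theory of wild Coxeter matrices. Liu \cite{Liu} later proved (b) without a computer, using linear recurrences and the cluster category. Liu also allows general initial values and shows that the components are rational curves. Our proof needs none of these tools. In exchange, it does not produce the explicit recurrences and growth rates of \cite{LLMSS}, or the refinements of \cite{Liu}.

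Several of our ideas have earlier sources. The logarithmic recursion and the comparison of dominant monomials are taken from \cite{LLMSS}. Assem, Reutenauer and Smith \cite{ARS} already extracted additive and subadditive functions from the logarithms of a frieze, in order to apply Vinberg's criterion \cite{V}. The directions at infinity form a logarithmic limit set in the sense of Bergman \cite{Be}. Forcing an integer determinant to vanish by showing that it is small goes back to Borel \cite{Bo}, and underlies the method of Bombieri and Pila \cite{BP}. For particular cluster recurrences, vanishing determinants were found by direct calculation, for instance in \cite{FH}. What we believe to be new is the degree estimate in Proposition~\ref{prop det} and its use to prove (b).

Section~\ref{sect prelim} sets up the notation and proves part (a). Parts (b) and (c) occupy Sections~\ref{sect tame} and~\ref{sect wild}, which are independent of each other. Section~\ref{sect examples} contains two examples.

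\section{Preliminaries}\label{sect prelim}
Vectors are columns, and inequalities between vectors are meant entrywise.

\subsection{The Tits form and the Coxeter matrix}
Let $E$ be the upper unitriangular matrix with $E_{ij}=-a_{ij}$ for $i<j$, and put
\[
S=E+E^T,\qquad B=(E^T)^{-1},\qquad \Phi=-BE\in \mathrm{GL}_n(\ZZ).
\]
Thus $\frac12v^TSv$ is the Tits form and $\Phi$ is the Coxeter matrix. Since $\Phi^TE\Phi=E$, we have
\begin{equation}\label{eq cox}
\Phi^TS\Phi=S,\qquad \Phi-I=-BS.
\end{equation}
In particular, the fixed space of $\Phi$ is $\ker S$.

We use the following classical description of the Dynkin and affine diagrams \cite[Chapter VII]{ASS}. The quiver $Q$ is representation finite if and only if $S$ is positive definite. It is tame if and only if $S$ is positive semidefinite and singular. In the tame case $\ker S=\RR\delta$ for a primitive vector $\delta$ of positive integers, the \emph{null root}.

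\subsection{Cluster variables}
In the field $\cF=\QQ(x_1,\dots,x_n)$, define $x_i(0)=x_i$ and
\begin{equation}\label{eq generic}
x_i(t)\,x_i(t+1)=1+M_i(t),\qquad M_i(t)=\prod_{j>i}x_j(t)^{a_{ij}}\prod_{j<i}x_j(t+1)^{a_{ij}}.
\end{equation}
No subtraction occurs, so the $x_i(t)$ are nonzero and can be evaluated at any point with positive coordinates. The value of $x_i(s)$ at $P_t$ is $f_i(s+t)$.

Let $R=\ZZ[x_1^{\pm1},\dots,x_n^{\pm1}]$. The next lemma is a case of the Laurent phenomenon \cite{FZ}. We include the usual congruence argument.

\begin{lemma}\label{lem laurent}
Every $x_i(t)$ lies in $R$. Hence every $f_i(t)$ is a positive integer.
\end{lemma}
\begin{proof}
Suppose that all terms computed before $x_i(t+1)$ lie in $R$. We must show that $x_i(t)$ divides $1+M_i(t)$ in $R$. For $t=0$ it is a unit. For $t\ge1$, work modulo $x_i(t)$, and let $j$ be a neighbor of $i$. If $j>i$, then $x_i(t)$ is a factor of $M_j(t-1)$, so $x_j(t-1)x_j(t)\equiv1$. If $j<i$, then $x_i(t)$ is a factor of $M_j(t)$, so $x_j(t)x_j(t+1)\equiv1$. Multiplying these congruences gives $M_i(t-1)M_i(t)\equiv1$. But $M_i(t-1)\equiv-1$ by \eqref{eq generic}, so $M_i(t)\equiv-1$.
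\end{proof}

The recursion can be solved backwards, so $x_1(1),\dots,x_n(1)$ generate $\cF$. Hence $x_i\mapsto x_i(1)$ defines an automorphism $\sigma$ of $\cF$, and $\sigma x_i(t)=x_i(t+1)$. Let $\cA\subset R$ be the subring generated by all the $x_i(t)$. Then $\sigma\cA\subset\cA$, and checking on generators shows that
\begin{equation}\label{eq eval}
u(P_t)\in\ZZ\quad\text{and}\quad(\sigma u)(P_t)=u(P_{t+1})\qquad\text{for all }u\in\cA.
\end{equation}

\subsection{Logarithms and the finite case}
Let $L(t)$ be the vector with entries $\ln f_i(t)$. Then $L(0)=0$, and $L(t)\ge0$ by Lemma~\ref{lem laurent}. The product in \eqref{eq frieze} is at least $1$, so adding $1$ to it raises its logarithm by some amount $\eps_i(t)\in(0,\ln2]$. Therefore
\begin{equation}\label{eq log}
E^TL(t+1)+EL(t)=\eps(t),\qquad\text{that is,}\qquad L(t+1)=\Phi L(t)+B\eps(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm main}(a)]
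The integer matrix $\Phi$ preserves the positive definite form $S$, so it has finite order $m$. By \eqref{eq cox}, $\Phi-I$ is invertible, so $I+\Phi+\dots+\Phi^{m-1}=0$. Now \eqref{eq log} gives
\[
0\le L(t)\le\sum_{k=0}^{m-1}L(t+k)=\sum_{k=0}^{m-1}\Phi^kL(t)+O(1)=O(1).
\]
The integer points $P_t$ are therefore bounded, and $X(Q)$ is finite.
\end{proof}

\subsection{Dimension}
We shall recognize curves by the following standard criterion.

\begin{lemma}\label{lem dim}
The Zariski closure of a set $Y\subset\CC^n$ has dimension at most $1$ if and only if, for all $i\ne j$, some nonzero polynomial $g_{ij}(x_i,x_j)$ vanishes on $Y$.
\end{lemma}
\begin{proof}
The coordinates generate the function field of each irreducible component. That field has transcendence degree at most $1$ exactly when any two coordinates are algebraically dependent in it. Relations on the separate components can be multiplied to give a relation on their union.
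\end{proof}

\section{Proof of part (\textup{b}), the tame case}\label{sect tame}
In this section $Q$ is tame with null root $\delta$.

\subsection{Growth of the frieze}
The first lemma is a form of the defect formula of Dlab and Ringel \cite{DR}.

\begin{lemma}\label{lem defect}
There are $m\ge1$, $p\in\ZZ^n$ with $p^T\delta=0$, and a real $\kappa\ne0$ such that
\[
\Phi^m=I+\delta p^T\qquad\text{and}\qquad\Phi^kB=\kappa k\,\delta\delta^T+O(1)\quad(k\ge0).
\]
\end{lemma}
\begin{proof}
The matrix $\Phi$ acts on the lattice $\ZZ^n/\ZZ\delta$ and preserves the positive definite form induced by $S$. Some power $\Phi^m$ thus acts trivially, which means that $\Phi^m=I+\delta p^T$ with $p\in\ZZ^n$.

Consider the nonzero linear form $\partial(v)=\delta^TE^Tv$. It is $\Phi$-invariant by \eqref{eq cox}, and $\partial(\delta)=\frac12\delta^TS\delta=0$. If $p^Tv=0$, then $v'=v+\Phi v+\dots+\Phi^{m-1}v$ is fixed by $\Phi$. Hence $v'\in\RR\delta$ and $m\,\partial(v)=\partial(v')=0$. So $\ker p^T$ lies in the hyperplane $\ker\partial$, and $p^T=c\,\delta^TE^T$ for some $c\ne0$. It follows that $p^T\delta=0$ and $p^TB=c\,\delta^T$. Consequently $\Phi^{qm+r}B=\Phi^rB+qc\,\delta\delta^T$ for $q\ge0$ and $0\le r<m$, and we take $\kappa=c/m$.
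\end{proof}

\begin{lemma}\label{lem growth}
There are real numbers $s(t)\to+\infty$ such that $L(t)/s(t)$ converges to a positive multiple of $\delta$.
\end{lemma}
\begin{proof}
Put $e_r=\delta^T\eps(r)$. These numbers are positive and bounded, say by $b$, and $\|\eps(r)\|\le e_r$. Let
\[
s(t)=\sum_{k=0}^{t-1}k\,e_{t-1-k},\qquad h(t)=\sum_{k=0}^{t-1}e_{t-1-k}.
\]
By \eqref{eq log} and Lemma~\ref{lem defect},
\[
L(t)=\sum_{k=0}^{t-1}\Phi^kB\,\eps(t-1-k)=\kappa\,s(t)\,\delta+O(h(t)).
\]
We have $s(t)\ge(t-1)e_0\to\infty$. For any integer $K\ge1$, splitting the sum $h(t)$ at $k=K$ gives $h(t)\le Kb+s(t)/K$. Thus $h(t)/s(t)\to0$ and $L(t)/s(t)\to\kappa\delta$. Finally $\kappa>0$, because $\kappa\neq0$ and $L(t)\ge0$.
\end{proof}

\subsection{Grading by the null root}
Give $x_i$ the degree $\delta_i$, and extend the degree to $\cF$ by $\deg(u/u')=\deg u-\deg u'$ and $\deg0=-\infty$. The degree of a Laurent polynomial is the largest degree of its monomials.

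\begin{lemma}\label{lem vanish}
There is a $t_0$ such that every $u\in\cA$ of negative degree vanishes at $P_t$ for all $t\ge t_0$.
\end{lemma}
\begin{proof}
A Laurent monomial $x^v$ takes the value $\exp(v^TL(t))$ at $P_t$. If its degree $v^T\delta$ is negative, this value tends to $0$ by Lemma~\ref{lem growth}. So if $u\in\cA$ has negative degree, then the integers $u(P_t)$ tend to $0$, and they vanish for large $t$. Since $R$ is Noetherian, the ideal of $R$ generated by all such $u$ is generated by finitely many of them. Choose a $t_0$ that works for these generators.
\end{proof}

With $m$ and $p$ as in Lemma~\ref{lem defect}, put $\theta=\sigma^m$ and $\Lambda=x^p$. The Laurent monomial $\Lambda$ has degree $0$.

\begin{lemma}\label{lem leading}
The automorphism $\theta$ preserves degrees. If $u\in\cF$ and $\deg u\le d$ with $d\in\ZZ$, then
\[
\deg(\theta u-\Lambda^du)\le d-1.
\]
\end{lemma}
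\begin{proof}
For nonzero $u,u'\in\cF$, write $u\sim u'$ if $\deg(u-u')<\deg u$. This is an equivalence relation that preserves degrees and respects products and quotients.

Deleting the summand $1$ from \eqref{eq generic} gives a recursion for Laurent monomials $y_i(t)$, with $y_i(0)=x_i$. Their logarithms satisfy \eqref{eq log} with $\eps=0$. So the exponent vector of $y_i(t)$ is row $i$ of $\Phi^t$, and $\deg y_i(t)=(\Phi^t\delta)_i=\delta_i$. By induction, $x_i(t)\sim y_i(t)$. Indeed, if this holds for the factors of $M_i(t)$, then $M_i(t)$ has degree $\sum_ja_{ij}\delta_j=2\delta_i>0$, and so $1+M_i(t)\sim M_i(t)$.

Taking $t=m$ and using $\Phi^m=I+\delta p^T$, we obtain $\theta x_i\sim\Lambda^{\delta_i}x_i$. Hence
\[
\theta u\sim\Lambda^{\deg u}u
\]
for monomials, then for nonzero polynomials, and then for their quotients. This shows that $\theta$ preserves degrees, and proves the inequality when $\deg u=d$. When $\deg u<d$, both $\theta u$ and $\Lambda^du$ have degree at most $d-1$.
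\end{proof}

\subsection{Vanishing determinants}
For $r\ge t_0$, let $Y_r=\{P_{r+km}:k\ge0\}$.

\begin{proposition}\label{prop det}
Let $d\ge0$ be an integer and $N=2d+2$. If $u_1,\dots,u_N\in\cA$ have degree at most $d$, then they are linearly dependent as functions on $Y_r$.
\end{proposition}
\begin{proof}
Let $\bu\in\cF^N$ have entries $u_1,\dots,u_N$, and let $\theta$ act entrywise. Define
\[
\bv_0=\bu,\qquad \bv_{\ell+1}=\theta\bv_\ell-\Lambda^{d-\ell}\bv_\ell\quad(\ell\ge0).
\]
By Lemma~\ref{lem leading}, the entries of $\bv_\ell$ have degree at most $d-\ell$. The ring $\cO=\{u\in\cF:\deg u\le0\}$ is stable under $\theta$ and contains $\Lambda^{\pm1}$. So the $\cO$-module spanned by the $\bv_\ell$ is stable under $\theta$, and it contains every $\theta^k\bu$ with $k\ge0$.

Take any $k_1,\dots,k_N\ge0$ and put
\[
W=\det(\theta^{k_1}\bu,\dots,\theta^{k_N}\bu)\in\cA.
\]
By multilinearity, $W$ is an $\cO$-linear combination of determinants $\det(\bv_{\ell_1},\dots,\bv_{\ell_N})$ with $0\le\ell_1<\dots<\ell_N$. Therefore
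\[
\deg W\le\sum_{\ell=0}^{N-1}(d-\ell)=-\frac N2<0.
\]
Lemma~\ref{lem vanish} gives $W(P_r)=0$. By \eqref{eq eval}, this says that
\[
\det\bigl(\bu(P_{r+k_1m}),\dots,\bu(P_{r+k_Nm})\bigr)=0.
\]
Since $k_1,\dots,k_N$ were arbitrary, the vectors $\bu(P)$ with $P\in Y_r$ lie in a hyperplane of $\QQ^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(b)]
Fix $i\ne j$ and put $D=2(\delta_i+\delta_j)$. The monomials $x_i^\alpha x_j^\beta$ with $0\le\alpha,\beta\le D$ have degree at most $d=D^2/2$, and there are $(D+1)^2\ge2d+2$ of them. By Proposition~\ref{prop det}, a nonzero polynomial in $x_i,x_j$ vanishes on $Y_r$. Hence $\dim\overline{Y_r}\le1$ by Lemma~\ref{lem dim}. The sets $Y_r$ with $t_0\le r<t_0+m$ contain all but finitely many of the $P_t$, so $\dim X(Q)\le1$. On the other hand, $X(Q)$ is infinite by Lemma~\ref{lem growth}.
\end{proof}

\begin{remark}
Apply Proposition~\ref{prop det} to $x_i,\theta x_i,\dots,\theta^{2\delta_i+1}x_i$. It shows that, for $r\ge t_0$, the sequence $(f_i(r+km))_{k\ge0}$ satisfies a linear recurrence of order at most $2\delta_i+1$. The existence of linear recurrences for affine friezes, proved in \cite{ARS,KS}, is thus a by-product of the argument.
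\end{remark}

\section{Proof of part (\textup{c}), the wild case}\label{sect wild}
We need two lemmas, valid for any connected acyclic $Q$. The first is the easy half of Vinberg's criterion \cite{V}.

\begin{lemma}\label{lem vinberg}
If some nonzero vector $w\ge0$ satisfies $Sw\ge0$, then $Q$ is not wild.
\end{lemma}
\begin{proof}
If $w_i=0$, then $(Sw)_i\ge0$ forces $w_j=0$ for each neighbor $j$ of $i$. As $Q$ is connected, all $w_i$ are positive. Then for every $v\in\RR^n$,
\[
v^TSv=\sum_{i<j}a_{ij}w_iw_j\Bigl(\frac{v_i}{w_i}-\frac{v_j}{w_j}\Bigr)^2+\sum_i\frac{(Sw)_i}{w_i}\,v_i^2\ge0.\qedhere
\]
\end{proof}

Let $\Omega$ be the set of all nonzero limits $\lim_k L(t_k)/\lambda_k$, taken over all sequences of integers $t_k\ge0$ and of reals $\lambda_k\to+\infty$. It is a union of open rays in $\RR^n_{\ge0}$. Replacing $t_k$ by $t_k+1$ and using \eqref{eq log}, we see that $\Phi\Omega\subset\Omega$.

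\begin{lemma}\label{lem rays}
If $\dim X(Q)\le1$, then $\Omega$ consists of finitely many rays, each spanned by an integer vector.
\end{lemma}
\begin{proof}
Fix polynomials $g_{ij}$ as in Lemma~\ref{lem dim}. Let $w=\lim L(t_k)/\lambda_k\in\Omega$, choose $j$ with $w_j\ne0$, and let $i\ne j$. The value of $x_i^\alpha x_j^\beta$ at $P_{t_k}$ is
\[
\exp\bigl(\lambda_k(\alpha w_i+\beta w_j+o(1))\bigr).
\]
Since $g_{ij}$ vanishes at every $P_{t_k}$, none of its monomials can outgrow all the others. So it has two distinct monomials $x_i^\alpha x_j^\beta$ and $x_i^{\alpha'}x_j^{\beta'}$ with
\[
\alpha w_i+\beta w_j=\alpha'w_i+\beta'w_j.
\]
Here $\alpha\ne\alpha'$, because $w_j\ne0$. Thus $w_i/w_j=(\beta'-\beta)/(\alpha-\alpha')$ belongs to a finite set of rational numbers that depends only on $g_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(c)]
Assume that $\dim X(Q)\le1$. We find a vector $w$ as in Lemma~\ref{lem vinberg}, which shows that $Q$ is not wild.

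If the integer points $P_t$ are bounded, then $P_r=P_{r'}$ for some $r<r'$. Put $w=\sum_{r\le t<r'}L(t)\ge0$. Summing \eqref{eq log} over the same range gives $Sw=\sum_{r\le t<r'}\eps(t)>0$, and in particular $w\ne0$.

If they are unbounded, then $\Omega$ is nonempty by compactness of the unit sphere. By Lemma~\ref{lem rays}, the primitive integer vectors in $\Omega$ form a finite nonempty set. The matrix $\Phi\in\mathrm{GL}_n(\ZZ)$ maps this set injectively into itself, and hence permutes it. The sum $w$ of its elements is nonnegative, nonzero and fixed by $\Phi$. By \eqref{eq cox}, $Sw=0$.
\end{proof}

\section{Examples}\label{sect examples}

\subsection{The Kronecker quiver}
Let $n=2$ and $a_{12}=2$. Then $\delta=(1,1)^T$ and
\[
\Phi=\begin{bmatrix}-1&2\\-2&3\end{bmatrix}=I+\delta\begin{bmatrix}-2&2\end{bmatrix},
\]
so $m=1$ and $\Lambda=x_2^2/x_1^2$. As an instance of Lemma~\ref{lem leading}, we have $\theta x_1-\Lambda x_1=1/x_1$. For $d=2$, Proposition~\ref{prop det} gives a relation among the six monomials of degree at most $2$. It is the known equation
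\[
x_1^2-3x_1x_2+x_2^2+1=0,
\]
satisfied by the points $(1,1),(2,5),(13,34),\dots$. On this smooth conic, the polynomials of degree at most $d$ span a space of dimension $2d+1$. So the number $2d+2$ in the proposition cannot be lowered.

\subsection{A disconnected quiver}\label{sect disconnected}
The frieze variety of a disconnected quiver lies in the product of the frieze varieties of its components, and projects densely onto each of them. Parts (a) and (c) therefore hold when all components are representation finite and when some component is wild, respectively.

Part (b) does not extend. Take the disjoint union of the Kronecker quiver and the quiver of type $\widetilde{\mathbb A}_{2,1}$. Their friezes satisfy
\[
f(t+1)=7f(t)-f(t-1)\qquad\text{and}\qquad f(t+2)=52f(t)-f(t-2),
\]
respectively \cite{LLMSS}. So the entries of $L(t)/t$ converge to $\ln\frac{7+3\sqrt5}2$ on the first component and to $\frac12\ln(26+15\sqrt3)$ on the second. The ratio of these limits is irrational, since the positive powers of $\frac{7+3\sqrt5}2$ and $26+15\sqrt3$ are irrational numbers in different quadratic fields. Lemma~\ref{lem rays} did not use connectedness, and it shows that $\dim X(Q)\ge2$ although both components are tame.

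\begin{thebibliography}{LLMSS}

\bibitem[ARS]{ARS} I. Assem, C. Reutenauer and D. Smith, Friezes, \emph{Adv. Math.} 225 (2010), 3134--3165.

\bibitem[ASS]{ASS} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the Representation Theory of Associative Algebras, Vol.~1}, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem[Be]{Be} G. M. Bergman, The logarithmic limit-set of an algebraic variety, \emph{Trans. Amer. Math. Soc.} 157 (1971), 459--469.

\bibitem[BP]{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989), 337--357.

\bibitem[Bo]{Bo} \'E. Borel, Sur une application d'un th\'eor\`eme de M. Hadamard, \emph{Bull. Sci. Math.} (2) 18 (1894), 22--25.

\bibitem[DR]{DR} V. Dlab and C. M. Ringel, Indecomposable representations of graphs and algebras, \emph{Mem. Amer. Math. Soc.} 6 (1976), no. 173.

\bibitem[DF]{DF} P. Donovan and M. R. Freislich, \emph{The Representation Theory of Finite Graphs and Associated Algebras}, Carleton Math. Lecture Notes 5, 1973.

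\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, \emph{J. Amer. Math. Soc.} 15 (2002), 497--529.

\bibitem[FH]{FH} A. P. Fordy and A. N. W. Hone, Discrete integrable systems and Poisson algebras from cluster maps, \emph{Comm. Math. Phys.} 325 (2014), 527--584.

\bibitem[G]{G} P. Gabriel, Unzerlegbare Darstellungen I, \emph{Manuscripta Math.} 6 (1972), 71--103.

\bibitem[IS]{IS} K. Igusa and R. Schiffler, Frieze varieties are invariant under Coxeter mutation, arXiv:1906.00106.

\bibitem[KS]{KS} B. Keller and S. Scherotzke, Linear recurrence relations for cluster variables of affine quivers, \emph{Adv. Math.} 228 (2011), 1842--1862.

\bibitem[LLMSS]{LLMSS} K. Lee, L. Li, M. Mills, R. Schiffler and A. Seceleanu, Frieze varieties: a characterization of the finite-tame-wild trichotomy for acyclic quivers, \emph{Adv. Math.} 367 (2020), 107130; arXiv:1803.08459.

\bibitem[Liu]{Liu} S. Liu, Generalized frieze varieties and Gr\"obner bases, arXiv:2306.16106.

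\bibitem[N]{N} L. A. Nazarova, Representations of quivers of infinite type, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973), 752--791.

\bibitem[V]{V} \`E. B. Vinberg, Discrete linear groups generated by reflections, \emph{Math. USSR Izv.} 5 (1971), 1083--1119.

\end{thebibliography}

\end{document}
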